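# Parallel CNOT$^{\rm N}$ and C$_2$NOT$^2$ Rydberg gates at limited coupling laser intensity and arbitrary target–target interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-target Rydberg gates are limited by the interaction between the target atoms and by the intensity of the coupling laser. We obtain three analytic results on these limits. First, a dark-state gate operated outside the blockade regime gives, in second-order perturbation theory, fidelities of 99.78% for CNOT$^4$ and 99.84% for C$_2$NOT$^2$. It needs one atomic species and a coupling Rabi frequency $\Omega_c=2\pi\times125$ MHz. Farouk *et al.* obtained 99.3% and 99.7% with two species and at least this Rabi frequency. Second, if the target qubits are carried by the nuclear spin, the target–target interaction contributes only a global phase in the adiabatic limit. For any number $N$ of targets on a regular polygon and any strength of their repulsion, we prove that the coherent error falls faster than any power of the gate duration. Third, we prove that every protocol with two-photon excitation has an error of at least $2N\sqrt{\gamma\Gamma}/\Omega_c$ to leading order, where $\gamma$ and $\Gamma$ are the intermediate and Rydberg decay rates. At fixed $N$ and $\gamma/\Gamma$, the nuclear-spin gate attains this scaling up to a squared logarithm.

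## I. Introduction

A CNOT$^{\rm N}$ gate, with one control and $N$ targets, measures a stabilizer or prepares a GHZ state in one step. It underlies a neutral-atom surface-code architecture [1], and four-qubit stabilizers have now been read out with global Rydberg pulses [2].

Müller *et al.* [3] proposed such a gate based on electromagnetically induced transparency (EIT) and Rydberg blockade. Farouk *et al.* [4] optimized it for moderate coupling Rabi frequencies. For $N=4$ they found a fidelity of 96.5% with Rb atoms alone and 99.3% with a Cs–Rb Förster resonance. Zhou *et al.* [5] optimized the scheme with Doppler and laser noise included and obtained 96.54%. That figure is not comparable with the intrinsic fidelities considered here.

Existing schemes make the target–target interaction a small perturbation [3, 4, 6, 7], null it by microwave dressing [8], or reverse its sign during the gate [9]. Others use numerically optimized pulses [10] or full blockade of the targets [11]. The fidelity limits known to us [12–14] concern two atoms and Rydberg decay alone, so they do not say what the coupling laser allows.

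Here we give two new schemes and a limit that applies to all schemes. The *dark-state gate* adapts the two-atom interaction gate of Rao and Mølmer [15] to many targets, keeping the Rydberg population small as in Refs. [3, 7]. The *nuclear-spin gate* removes the target–target error by a symmetry. It borrows the excitation of both qubit states [14, 16], double adiabatic passage [17], and an echo [18]. To our knowledge, its immunity to the target–target interaction is new. No simulations are used.

Section II describes the model and the schemes. Section III establishes the required ordering of the interaction energies, and Sec. IV derives the fidelities. Section V treats two control atoms. Section VI gives the lower bounds and the remaining errors. Small corrections are collected in the Appendix.

## II. Schemes of CNOT$^{\rm N}$ gates

We use the model of Ref. [4] with $\hbar=1$ and add a two-photon detuning $\delta$. A $\pi$ pulse of duration $T_c$ takes the control from $|1\rangle$ to $|r\rangle$. The targets are then driven globally, and a second $\pi$ pulse returns the control. We denote its logical value by $c$. Target $j$ has the Hamiltonian

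$$
H_j=\Big[\tfrac{\Omega_p}{2}(|A\rangle+|B\rangle)\langle P|+\tfrac{\Omega_c}{2}|R\rangle\langle P|+{\rm h.c.}\Big]-\Delta|P\rangle\langle P|+\delta\, n_j ,\tag{1}
$$

where $n_j=|R\rangle\langle R|_j$. The targets interact through $\sum_{j<k}V_{jk}n_jn_k$ with $V_{jk}\ge0$. We write $W_j=\sum_kV_{jk}$. The homonuclear and heteronuclear control–target interactions are, respectively,

$$
H_{\rm CT}=|r\rangle\langle r|\sum_jV_jn_j ,\tag{2}
$$

$$
H_{\rm CT}=\sum_jV_j\big(|r'R'_j\rangle\langle rR_j|+{\rm h.c.}\big)-\delta_F|r'\rangle\langle r'| ,\tag{3}
$$

with $V_j>0$ and Förster defect $\delta_F\ge0$. The detuning $\delta$ also shifts $|R'\rangle$.

Decay is described by non-Hermitian terms, so every emission counts as an error. From Ref. [4] we take $1/\gamma=0.131\ \mu$s for Rb $6P_{3/2}$, and $1/\Gamma=505\ \mu$s and $C_6=2\pi\times2036$ GHz $\mu$m$^6$ for Rb $77S_{1/2}$. Unlike Ref. [4], we include Rydberg decay of the targets. Rotations within the ground-state qubits are taken as ideal.

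We define

$$
F=\frac{|{\rm Tr}\,U_{\rm ideal}^\dagger U|}{2^{N+1}},\qquad \varepsilon=1-F^2,\qquad u=\frac{\sqrt{\gamma\Gamma}}{\Omega_c},\tag{4}
$$

where the trace runs over the qubit space and $\Omega_c$ in $u$ is the peak value. Both gates below are diagonal in $c$ and in the target basis $|\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$. The input $(|0\rangle+|1\rangle)|A^N\rangle/\sqrt2$ weights all these basis states equally. Hence $F$ is also the GHZ-state fidelity used in Ref. [4].

### A. Dark-state gate

Take the interaction (2) with $V_j=V$ and equal $W_j$. The state $|-\rangle$ is uncoupled, while $|+\rangle$ follows

$$
|D\rangle=\cos\theta|+\rangle-\sin\theta|R\rangle,\qquad\tan\theta=\sqrt2\,\Omega_p/\Omega_c .
$$

We keep $\Omega_c$ constant and choose, for $0\le t\le T$,

$$
s(t)\equiv\sin\theta=\sqrt{p_0}\,\sin\frac{\pi t}{T},\qquad V=\frac{2\pi}{p_0T},\qquad\delta=-\frac V2,\qquad\Delta=\frac{\Omega_c}{2}.\tag{5}
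$$

The gap around $|D\rangle$ is then of order $\Omega_c\gg V$, so the targets stay dark for *both* values of $c$. In the EIT gate, by contrast, the excited control breaks the transparency.

With $p=s^2$, the control adds the phase $V\int p\,dt=\pi$ to $|+\rangle$, which exchanges $|A\rangle$ and $|B\rangle$. A global $x$ rotation of the targets by about $\pi/2$ undoes the phase due to $\delta$. Any phase of the control is absorbed in its second $\pi$ pulse.

### B. Nuclear-spin gate

Now let $|A\rangle$ and $|B\rangle$ climb separate ladders that have the same electronic states and different nuclear spin projections. In $^{87}$Rb one can use the hyperfine states $|1,-1\rangle$ and $|2,+1\rangle$. Each contains $m_j=+1/2$ with weight $3/4$, accompanied by $m_I=-3/2$ and $+1/2$, respectively.

The two probe tones are given equal Rabi frequencies and detunings. As in Eq. (1), we keep one electronic ladder and neglect the hyperfine structure of the excited levels. Each target is then an electronic system $\{g,P,R,R'\}$ tensored with a qubit. Its Hamiltonian is Eq. (1) with $|A\rangle+|B\rangle$ replaced by $|g\rangle$. Neither the lasers nor the interactions act on the qubit factor.

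Let $f(x)=\exp[-1/(x(1-x))]$. In a *sweep* of duration $T$, the quantities $\Omega_p$, $\Omega_c$ and $\dot\delta$ are positive multiples of $f(t/T)$, and $\Delta>0$ is fixed. The detuning runs from a large negative value to a value $\delta_*$ specified in Sec. III. The gate has two cycles:

1. Excite the control if it is in $|1\rangle$. Apply the sweep. Apply it backwards in time, with the sign of the probe tone for $|B\rangle$ reversed. De-excite the control.
2. Repeat this with $|0\rangle$ and $|1\rangle$ of the control interchanged, and without the sign reversal.

We show below that the result is a controlled $Z^{\otimes N}$. Global Hadamard gates on the targets turn it into CNOT$^{\rm N}$.

## III. Homonuclear and heteronuclear interaction energy

Let $\lambda_c(S)$ be the largest eigenvalue of the total interaction when exactly the targets in the set $S$ are in Rydberg levels. Here $c=1$ means that the control is excited. The nuclear-spin gate requires the following condition.

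**Condition (O).** The function $\delta_*|S|+\lambda_c(S)$ has a unique maximum over $S$. The maximum is at the empty set for $c=0$ and at the full set for $c=1$.

These are strict inequalities, so they survive small changes of the couplings. In both architectures

$$
\lambda_0(S)=\sum_{j<k\in S}V_{jk}\le\tfrac12\sum_{j\in S}W_j ,\tag{6}
$$

with equality for the full set. The $c=0$ part of (O) therefore holds whenever $\delta_*<-\max_jW_j/2$.

### A. Homonuclear architecture

For $c=1$ the function is at most $\sum_{j\in S}(\delta_*+V_j+W_j/2)$, again with equality for the full set. Thus (O) holds if

$$
-\min_j\,(V_j+W_j/2)<\delta_*<-\max_jW_j/2 .\tag{7}
$$

This interval is nonempty in any geometry with $\max_j W_j<2\min_j V_j$. If all $W_j$ are equal, it is nonempty however strong the target–target interaction is.

### B. Heteronuclear architecture

Let $V_j=V$ and $W_j=W$, as for a regular polygon centered on the control. For nonempty $S$ define

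$$
\kappa_j=\sum_{k\notin S}V_{jk},\qquad\kappa=\sum_{j\in S}\kappa_j,\qquad\bar\kappa=\min(\kappa,W),
$$

and subtract $W|S|/2$ from the interaction.

The state with the control in $|r\rangle$ then has diagonal element $-\kappa/2\le-\bar\kappa/2$. The state with target $j$ in $|R'\rangle$ has diagonal element $-\kappa/2-(W-\kappa_j)-\delta_F$. Since $\kappa_j\le\bar\kappa$, this is at most $\bar\kappa/2-W-\delta_F$. Raising diagonal elements cannot lower the largest eigenvalue, so

$$
\lambda_1(S)-\frac{W|S|}2\le-\frac{W+\delta_F}{2}+\sqrt{\frac{(W+\delta_F-\bar\kappa)^2}{4}+|S|V^2}.\tag{8}
$$

For the full set, $\bar\kappa=0$ and Eq. (8) is an equality. Its value there is positive and strictly larger than the right-hand side for any smaller set. Hence (O) holds for $\delta_*$ slightly below $-W/2$, for every ratio $W/V$.

## IV. Fidelity of multiqubit gates

### A. Dark-state gate

We use adiabatic perturbation theory in $1/a$, where $a=\Omega_c/2$. Put $|Q\rangle=\sin\theta|+\rangle+\cos\theta|R\rangle$ and $G=a/\cos\theta$. Without the $\delta$ term, Eq. (1) reads

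$$
G(|P\rangle\langle Q|+{\rm h.c.})-\Delta|P\rangle\langle P| .
$$

For $\Delta=a$ and $p\le1/5$, its nonzero eigenvalues exceed $0.6a$ in modulus, and their ratio lies between $-2.62$ and $-2.37$. For $N\le4$, no state coupled to the product of dark states is therefore degenerate with it.

Let $S$ be the set of targets initially in $|+\rangle$. We have

$$
n|D\rangle=p|D\rangle-s\cos\theta\,|Q\rangle,\qquad\partial_t|D\rangle=-\dot\theta|Q\rangle .
$$

The product of dark states thus has the first-order energy

$$
E=(\delta+cV)\,p\,|S|+p^2\sum_{j<k\in S}V_{jk}.\tag{9}
$$

It is coupled to the states with one atom or two atoms in $|Q\rangle$ by

$$
f_j=-v_js\cos\theta+i\dot\theta,\qquad q_{jk}=V_{jk}\,p(1-p),\tag{10}
$$

where $v_j=\pm V/2+pw_j$ and $w_j=\sum_{k\in S}V_{jk}$. The upper sign refers to $c=1$.

*Rydberg decay.* With probability $1/2$, the control spends an integrated time $T+T_c$ in $|r\rangle$. With probability $1/2$, each target spends a time $\int p\,dt=p_0T/2$ in $|R\rangle$.

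*Scattering.* The adiabatic amplitudes $y_j$ of $|P\rangle$ and $z_j$ of $|Q\rangle$ satisfy $f_j+Gy_j=0$ and $Gz_j-\Delta y_j=0$. Hence

$$
|y_j|^2=\frac{v_j^2\,p(1-p)^2+\dot s^2}{a^2}.\tag{11}
$$

Each target in $S$ scatters with probability $\gamma\int|y_j|^2dt$. We set $v_j^2=V^2/4$ here and treat $w_j$ in the Appendix. The integrals are

$$
\int p(1-p)^2dt=p_0T\Big(\frac12-\frac{3p_0}4+\frac{5p_0^2}{16}\Big),\qquad\int\dot s^2dt=\frac{\pi^2p_0}{2T}.
$$

*Target–target phases.* By Eq. (9), a pair in $S$ acquires the phase

$$
\varphi_{jk}=V_{jk}\int p^2dt=\frac{3\pi p_0}{4}\frac{V_{jk}}V .
$$

As an operator this is $\varphi_{jk}(1+X_j)(1+X_k)/4$. Since the $W_j$ are equal, the linear terms only change the angle of the global rotation. The operators $X_jX_k$ are orthonormal under the normalized trace, so the remaining error is $\sum_{j<k}\varphi_{jk}^2/16$.

*Pulse edges.* At $t=0$ and $t=T$, the adiabatic state has weight $|y|^2+|z|^2=2\dot s(0)^2/a^2$ outside $|+\rangle$. Adding the two mismatches in phase gives an error of at most $8\dot s(0)^2/a^2$ per target in $S$.

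Collecting these contributions, we obtain

$$
\begin{aligned}
\varepsilon\simeq{}&\frac{\Gamma(T+T_c)}2+\frac{N\Gamma p_0T}{4}+\frac{2\pi^2N\gamma}{\Omega_c^2T}\Big(\frac1{2p_0}-\frac34+\frac{13p_0}{16}\Big)\\
&+\Big(\frac{3\pi p_0}{16}\Big)^2\sum_{j<k}\frac{V_{jk}^2}{V^2}+\frac{16\pi^2Np_0}{\Omega_c^2T^2}.
\end{aligned}\tag{12}
$$

For the square of Ref. [4], four pairs have $V_{jk}=V/8$ and two have $V_{jk}=V/64$. We take

$$
\Omega_c=2\pi\times125\ {\rm MHz},\qquad p_0=1/5,\qquad T=1.25\ \mu{\rm s}.
$$

Then $V=2\pi\times4$ MHz and $R_{\rm CT}=8.94\ \mu$m, and the expansion parameter is $V/2a=0.032$. The peak probe Rabi frequency is $2\pi\times44$ MHz. The probe pulse is thus weaker and shorter than that of Ref. [4], which has $2\pi\times50$ MHz and $1.28\ \mu$s.

For $T_c=0.2\ \mu$s, the five terms of Eq. (12) give

$$
\varepsilon\simeq(1.436+0.495+1.495+0.874+0.131)\times10^{-3}=4.4\times10^{-3},\tag{13}
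$$

that is, $F=99.78\%$. With the slower control pulses of Ref. [4], $T_c=1\ \mu$s, we get $\varepsilon=5.2\times10^{-3}$ and $F=99.74\%$. Most of the gain therefore comes from the target pulse. The terms in the Appendix change $\varepsilon$ by less than $10^{-4}$.

The global rotation can be avoided by taking $\delta\approx0$. This doubles the mean of $v_j^2$ and adds about $1.4\times10^{-3}$ to $\varepsilon$.

### B. Nuclear-spin gate

**Theorem 1.** *Fix $N$, the shape of the sweep, and a compact set of couplings on which (O) holds with a common $\delta_*$. Let $\Gamma\le\gamma$. There are constants $K,k>0$ such that, for all couplings in this set, the same pulse sequence gives*

$$
\varepsilon\le Ke^{-k\sqrt T}+4(N\gamma+\Gamma)(T+T_c).\tag{14}
$$

We use the following adiabatic theorem [19]. Suppose that a Hermitian matrix $H(x)$, $0\le x\le1$, satisfies $\|H^{(m)}\|\le L^{m+1}(m!)^2$ and that all its derivatives vanish at both ends. Suppose also that one eigenvalue is simple and separated from the others by at least $g_0$. Under $H(t/T)$, the final probability of having left its eigenstate is at most $K'e^{-k\sqrt T}$, where $K'$ and $k$ depend only on $L$ and $g_0$. The function $f$ has the required smoothness.

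*Proof.* First omit decay, and fix $c$.

*Step 1: the highest level is isolated.* In the basis of accessible electronic configurations, $H$ is real and has nonnegative off-diagonal elements. Inside the sweep, these elements connect all the configurations. By the Perron–Frobenius theorem, the largest eigenvalue is simple.

At both ends the lasers are off, and replacing $g$ by $P$ on any atom lowers the energy by $\Delta$. At the start, the unique highest state is $|g^N\rangle$, because $\delta$ is large and negative. At the end, (O) places the highest state $\phi_c$ in the empty sector for $c=0$ and in the full sector for $c=1$. That sector is either one-dimensional or connected by Eq. (3), so $\phi_c$ is unique and can be chosen real.

By compactness, the gap has a positive lower bound. The propagator $U_c$ of the sweep therefore gives

$$
\psi_c=U_c|g^N\rangle=\sqrt{1-\eta_c}\,e^{i\chi_c}\phi_c+\psi_c^\perp,\qquad\eta_c\le\eta\equiv K'e^{-k\sqrt T}.\tag{15}
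$$

The phase $\chi_c$ depends on all the couplings. It does not depend on the target qubits, on which $H$ does not act.

*Step 2: one cycle.* Since $H$ is real and symmetric, the backward sweep has propagator $U_c^{\mathsf T}$. Reversing the probe sign for $|B\rangle$ conjugates this propagator by

$$
J=\prod_j\big[\,|g\rangle\langle g|_j+(1-|g\rangle\langle g|_j)Z_j\,\big].
$$

The operator $J$ acts trivially on $|g^N\rangle$, so the first cycle applies $\psi_c^{\mathsf T}J\psi_c$ to the target qubits. On $\phi_c$, the operator $J$ acts as $(Z^{\otimes N})^c$. Also $\phi_c^{\mathsf T}\psi_c^\perp=0$, because $\phi_c$ is real. The cross terms therefore vanish, and

$$
\big\|\psi_c^{\mathsf T}J\psi_c-e^{2i\chi_c}(Z^{\otimes N})^c\big\|\le2\eta .\tag{16}
$$

By unitarity, each computational basis state ends within a distance $2\sqrt\eta$ of its ideal image, including the phase $2\chi_c$.

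*Step 3: the echo.* The same argument with $J=1$ shows that the second cycle applies $e^{2i\chi_{1-c}}$ to the same accuracy. The total phase $2\chi_0+2\chi_1$ is global. The total distance is at most $4\sqrt\eta$, so $F\ge1-8\eta$.

*Step 4: decay.* The anti-Hermitian part of the Hamiltonian has norm at most $(N\gamma+\Gamma)/2$ and acts for a time $4(T+T_c)$. It changes the propagator by at most the product of these two numbers. Since $\varepsilon\le2(1-F)$, Eq. (14) follows with $K=16K'$. ∎

Now let the decay rates tend to zero at fixed $\gamma/\Gamma$, and choose $T=k^{-2}\ln^2u$. Then

$$
\varepsilon=O(u\ln^2u).\tag{17}
$$

For van der Waals interactions, this limit is equivalent to increasing $\Omega_c$ with all other coherent frequencies scaled in proportion.

We have not evaluated $K$ and $k$, which deteriorate when $W\gg V$. Theorem 1 is thus an asymptotic result. We do not claim that the nuclear-spin gate improves on Eq. (13) at 125 MHz.

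## V. Scheme of the dark-state C$_2$NOT$^2$ gate

The C$_2$NOT$^2$ gate of Ref. [4] flips both targets unless the controls are in $|00\rangle$. As in that work, we excite the controls in sequence and de-excite them in reverse order. Between these steps we apply the target pulse of Sec. IV A.

We place four Rb atoms on a rhombus with side $8.94\ \mu$m and control separation $R_{\rm CC}=4.5\ \mu$m, which is flatter than the rhombus of Ref. [4]. Then $V_{\rm CC}=2\pi\times245$ MHz, $R_{\rm TT}=17.3\ \mu$m and $V_{12}=0.019V$. The controls blockade each other, so exactly one is excited for each of the inputs $|01\rangle$, $|10\rangle$ and $|11\rangle$. The targets see the same shift $V$ in all three cases.

We use the test state $(|00\rangle+|11\rangle)|AA\rangle/\sqrt2$ of Ref. [4]. Equation (12) with $N=2$ needs two changes. The first control waits during both pulses on the second, so the first term becomes $\Gamma(T+3T_c)/2$.

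In addition, the blockade is finite. With $\beta=\pi/(V_{\rm CC}T_c)$, each blocked pulse produces a leakage amplitude of at most $\beta$ and a phase $\pi\beta/4$. To order $\beta^2$, these add at most

$$
\tfrac12(2\beta)^2+\tfrac14(\pi\beta/2)^2 .
$$

For $T_c=0.2\ \mu$s, the control decay, target and blockade terms are $1.83\times10^{-3}$, $1.07\times10^{-3}$ and $0.27\times10^{-3}$. This gives $F=99.84\%$. Table I summarizes the fidelities.

**Table I.** Fidelity $F$ in percent. The last three columns are for $\Omega_c=2\pi\times125$ MHz. The CNOT$^2$ geometry is linear.

| Gate | Ref. [4], Cs–Rb | Dark-state gate, $T_c=1\ \mu$s | Dark-state gate, $T_c=0.2\ \mu$s | Upper limit (Theorem 2) |
|---|---|---|---|---|
| CNOT$^2$ | 99.75 | 99.84 | 99.87 | 99.971 |
| CNOT$^4$ | 99.3 (Rb only: 96.5) | 99.74 | 99.78 | 99.942 |
| C$_2$NOT$^2$ | 99.7 | 99.74 | 99.84 | 99.971 |

## VI. Gate errors

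### A. Limit set by the coupling laser

Divide the levels of each target into low levels (ground and intermediate) and Rydberg levels. We make three assumptions:

1. Intermediate levels decay at a rate of at least $\gamma$, and Rydberg levels at a rate of at least $\Gamma$.
2. Low and Rydberg levels are connected only by a single-atom coupling between intermediate and Rydberg levels, of norm at most $\Omega_c/2$.
3. A target in a low level does not interact with other atoms.

The duration, detunings, probe strength and Rydberg interactions are arbitrary. Local addressing, microwaves and ancillas are allowed.

**Theorem 2.** *Every CNOT$^{\rm N}$ gate under these assumptions satisfies*

$$
\varepsilon\ge2Nu\,(1-2\sqrt\varepsilon-\varepsilon).\tag{18}
$$

*The same holds for the preparation of a GHZ state from $N$ unentangled ground-state targets.*

As in Refs. [12, 14], we compare the rate of entanglement generation with the rate of loss. Here we follow only the entanglement stored in the low levels, which the Rydberg interactions cannot change directly.

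*Proof.* For a gate, attach to each qubit a maximally entangled reference, and regard the reference as part of that atom. In both cases $F=|\langle\Psi_{\rm ideal}|\Psi\rangle|$. Across the cut between target $j$ and everything else, the Schmidt weights are $(1,0)$ initially and $(\frac12,\frac12)$ in $\Psi_{\rm ideal}$.

Let $M$ be the coefficient matrix of the part of $\Psi$ in which target $j$ is in a low level. Its rows refer to this target and its columns to the rest. Let $M_R$ be the corresponding matrix for the Rydberg levels. By assumptions 2 and 3,

$$
i\dot M=hM+Mh'+CM_R .\tag{19}
$$

Here $h$ and $h'$ generate contractions, $\|C\|\le\Omega_c/2$, and $CM_R$ is nonzero only in the rows of the intermediate levels.

Let $\boldsymbol\mu$ be the decreasingly ordered eigenvalues of $M^\dagger M$. Over a time $dt$, the first two terms of Eq. (19) multiply $M$ by contractions, which cannot increase any $\mu_i$. The resulting change of $\boldsymbol\mu$ in the 1-norm equals the decrease of ${\rm Tr}\,M^\dagger M$. It is therefore at most the total probability lost during $dt$.

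Let $P_P$ and $P_R$ be the intermediate and Rydberg populations of target $j$. By the Cauchy–Schwarz inequality, the last term of Eq. (19) changes $M^\dagger M$ in trace norm by at most

$$
2\|M^\dagger CM_R\|_1\,dt\le\Omega_c\sqrt{P_PP_R}\,dt\le\frac{\gamma P_P+\Gamma P_R}{2u}\,dt .\tag{20}
$$

The ordered eigenvalues of two Hermitian matrices differ in the 1-norm by at most the trace norm of their difference [20]. Let $\ell=1-\|\Psi\|^2$ be the total loss, and let $\ell_j=\int(\gamma P_P+\Gamma P_R)\,dt$. Integration gives

$$
\|\boldsymbol\mu_{\rm final}-(1,0)\|_1\le\ell+\frac{\ell_j}{2u}.\tag{21}
$$

Projections and partial traces do not increase the trace norm, so

$$
\big\|\boldsymbol\mu_{\rm final}-(\tfrac12,\tfrac12)\big\|_1\le\big\|\Psi\Psi^\dagger-\Psi_{\rm ideal}\Psi_{\rm ideal}^\dagger\big\|_1=\sqrt{(1+\|\Psi\|^2)^2-4F^2}\le2\sqrt\varepsilon .\tag{22}
$$

The vectors $(1,0)$ and $(\frac12,\frac12)$ are at distance 1, and $\ell\le\varepsilon$. Hence $\ell_j\ge2u(1-2\sqrt\varepsilon-\varepsilon)$ for every target. Finally, $\varepsilon\ge\ell\ge\sum_j\ell_j$. ∎

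At $\Omega_c=2\pi\times125$ MHz we have $u=1.565\times10^{-4}$, so $\varepsilon\ge1.16\times10^{-3}$ for $N=4$. The error reported in Ref. [4] is 12 times this limit, and Eq. (13) is 3.8 times this limit. Theorem 2 also shows that no protocol can improve the power of $u$ in Eq. (17).

### B. Limit for a single Rydberg sublevel

The second nuclear sublevel removes an obstruction that pulse shaping cannot. Consider two targets with one Rydberg sublevel each, the interaction (2), and no decay. Let them be driven identically for a time $T$ while the control is static. Suppose that the gate is exact at $V_{12}=0$, up to a phase of the control.

Let $U_c$ be the single-target propagators and $p_{c,\pm}(t)$ the Rydberg populations for the inputs $|\pm\rangle$. The overlaps $\langle\pm|U_0^\dagger U_1|\pm\rangle$ start at 1 and end at opposite points of the unit circle. One of them therefore moves by at least $\sqrt2$. Its speed is at most $V\sqrt{p_{0,\pm}p_{1,\pm}}$. Hence one of the populations satisfies $\int p\,dt\ge\sqrt2/V$, and so $\int p^2dt\ge2/(V^2T)$.

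To first order in $V_{12}$, the corresponding input $|{+}{+}\rangle$ or $|{-}{-}\rangle$ acquires a phase of at least $2V_{12}/(V^2T)$. The singlet acquires none, because an antisymmetric state has no $|RR\rangle$ component. The sensitivity of any such gate to $V_{12}$ thus falls no faster than $1/T$. In Eq. (14), by contrast, the coherent error falls faster than any power of $T$ over a whole interval of $V_{12}$.

### C. Effects outside the model

Like Ref. [4], we have assumed fixed atoms and noiseless lasers. The dark-state gate is more sensitive to atomic positions than a blockade gate. A change $\delta R_j$ of a control–target distance changes the conditional phase by $e_j=-6\pi\,\delta R_j/R_{\rm CT}$. This adds $\frac1{16}(\sum_je_j)^2+\frac18\sum_je_j^2$ to $\varepsilon$.

For the square, independent in-plane displacements of rms size $\sigma$ per axis give a mean addition of $45\pi^2\sigma^2/R_{\rm CT}^2$. In the ground state of a 100 kHz trap, $\sigma=24$ nm and $F$ becomes 99.6%. The advantage over the fixed-atom value of 99.3% disappears at $\sigma\approx40$ nm. For the nuclear-spin gate, static displacements that preserve (O) are already covered by Theorem 1.

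The small detuning in Eq. (5) also requires a closed three-level ladder. In Rb, one is available from the stretched ground state $|2,+2\rangle$. Driving that state alone gives a controlled $Z^{\otimes N}$ with the same error (12).

## VII. Conclusion

Keeping the targets dark for both states of the control lowers the intrinsic CNOT$^4$ error of Ref. [4] about threefold, with no increase in coupling laser intensity and no second species. This perturbative result lies within a factor of four of a limit that we proved for all protocols with two-photon excitation. When the qubits are carried by the nuclear spin, the target–target interaction no longer sets the scaling of the error, which is then optimal up to a squared logarithm. Fast sweeps for that gate, and the remaining factor of four, are left open.

## Appendix: Remaining terms for the dark-state gate

We use $\Delta=a$ and the parameters of Eq. (13).

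*Single-atom shifts.* The coupling $f_j$ shifts the energy by $f_j^*z_j=-\Delta|y_j|^2$. In Eq. (11), write $v_j^2=V^2/4\pm Vpw_j+p^2w_j^2$.

The first term and the $\dot s^2$ term only change the angle of the global rotation.

The second term multiplies $\varphi_{jk}$ by $1\mp\xi$, where $0<\xi\le2V/a<0.13$. Its one-body part is removed by adjusting $V$ by less than 1%. Its sign depends on $c$, so the fourth term of Eq. (12) grows only by the factor $1+\xi^2$. This adds less than $1.5\times10^{-5}$. Its contribution to scattering averages to zero.

The third term gives a phase of at most $W^2\int p^3dt/a<3.6\times10^{-4}$ per target. Including its cross term with the phases $\varphi_{jk}$, this changes $\varepsilon$ by less than $4.5\times10^{-5}$. It also adds less than $1.5\times10^{-5}$ to the scattering.

*Pair excitation.* The coupling $q=q_{jk}$ reaches the states $|QQ\rangle$, $(|QP\rangle+|PQ\rangle)/\sqrt2$ and $|PP\rangle$. Their adiabatic amplitudes $x_0$, $x_1$ and $x_2$ satisfy

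$$
q+\sqrt2Gx_1=0,\qquad\sqrt2G(x_0+x_2)=\Delta x_1,\qquad\sqrt2Gx_1=2\Delta x_2 .
$$

The energy shift and the mean number of atoms in $|P\rangle$ are

$$
qx_0=\frac{q^2}2\Big(\frac1\Delta-\frac{\Delta}{G^2}\Big),\qquad x_1^2+2x_2^2=\frac{q^2}2\Big(\frac1{G^2}+\frac1{\Delta^2}\Big).
$$

The pole at $\Delta=0$ is the known two-atom resonance of EIT dressing [21], which is why Eq. (5) has $\Delta\ne0$. At $\Delta=a$, the shift is $q^2p/2a$, and the two effects together add less than $2\times10^{-5}$.

The contributions in this Appendix sum to less than $10^{-4}$.
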